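\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\eps}{\varepsilon}
\newcommand{\levy}{L\'evy }
\newenvironment{pf}{\noindent{\bf Proof}\ \ }{\ $\Box$\par\vspace{2ex}}

\begin{document}

\begin{center}
{\large\bf A short proof of the representation of inhomogeneous\\
\levy processes in Lie groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Summary} \ Liao showed that the processes with independent increments in a
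Lie group, fixed jumps allowed, are classified by triples consisting of a drift,
a matrix function and a measure function. We give a short, self-contained proof.
The process is centered by means of a center of mass of its remaining increment.
The dispersion about this center is monotone in time, and it bounds the truncated
mean and variance of every centered increment. The proof carries over to
homogeneous spaces with compact isotropy group.
\end{quote}

\section{Introduction}

Consider a process in $\bR^d$ with independent increments and rcll paths (right
continuous, with left limits). Its distribution is described by a drift, a
covariance matrix function and the intensity measure of its jumps. This is so even
when it has fixed jumps, that is, times $t$ with $P(x_t\neq x_{t-})>0$; see
\cite[II.5]{js}.

On a Lie group, the triple is attached to the process through a generator or a
martingale property. Stationary increments were treated by Hunt \cite{hunt},
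continuous paths by Stroock and Varadhan \cite{sv}, and stochastically continuous
processes by Feinsilver \cite{fein}. Liao \cite[Theorem~2]{liao} allowed arbitrary
fixed jumps. His theorem, restated below as Theorem~\ref{main}, is also a main
subject of the monograph \cite{book}. For the related theory of convolution
hemigroups, see \cite{hp,pap}.

The difficulty is that the process need not be a semimartingale, so stochastic
calculus on the group (see \cite{estrade}) does not apply at the outset. One has to
find a nonrandom path that absorbs the irregular part, and to bound the sum of the
variances of the increments over a fine partition. In \cite{liao}, two
equicontinuity conditions are proved for this purpose by contradiction, using a
time change, compactness in the Skorohod space and Feinsilver's uniqueness theorem.
Further compactness arguments in that space then remove and restore the fixed
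jumps, and so reduce the remaining assertions to Feinsilver's theorem.

Our aim is a direct proof. It uses none of the theorems just mentioned, no
stochastic calculus and no Skorohod topology. It rests on one estimate,
Proposition~\ref{center}. Let $q$ be a bounded function that behaves like the
squared distance from the identity. For $t$ slightly less than a time $a$, let
\[
v_t=\min_{g\in G}E\,q(g\,x_t^{-1}x_{a-}),
\]
and let $c_t$ be the minimizer. By independence, $c_sx_s^{-1}x_tc_t^{-1}$ has
truncated second moment at most $2(v_s-v_t)$. The first order condition at the
minimum bounds its truncated mean by a multiple of the same quantity. For a square
integrable process in $\bR^d$ and $q(x)=|x|^2$, this is just the additivity of
variance. The estimate provides one measure on the time axis that dominates all
later approximations. We can then work with dyadic partitions and dominated
convergence, wherever the fixed jumps lie.

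Several ingredients are borrowed. Nonrandom centering, and the growth of
dispersion under convolution, go back to \levy and Doob (see \cite{doob}).
Csisz\'ar \cite{csiszar} used the concentration of tail products to center
products in locally compact groups. The point $c_t^{-1}$ is a center of mass in
the sense of Fr\'echet and Karcher \cite{karcher}. From \cite{fein,liao} we keep
the construction of the drift from products of truncated means, and the associated
discrete martingales. We also use Hunt's positivity argument \cite{hunt},
Lindeberg's replacement method \cite{lindeberg}, and the usual counting of
oscillations (see \cite{brt} for groups). We have not found
Proposition~\ref{center} in the literature.

The theorem is stated in \S\ref{sec:statement}. Some notation and three elementary
lemmas are in \S\ref{sec:prelim}, and the centering estimate is in
\S\ref{sec:center}. We construct the triple in \S\ref{sec:exist} and prove its
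uniqueness in \S\ref{sec:unique}. The converse is proved in \S\ref{sec:process}.
Homogeneous spaces are treated in \S\ref{sec:hom}.

Lie groups are second countable, but need not be connected or compact. Time runs
over $[0,\infty)$, and $\mu(f)$ stands for $\int f\,d\mu$.

\section{Inhomogeneous \levy processes in Lie groups}\label{sec:statement}

Let $G$ be a Lie group with identity $e$ and Lie algebra $\fg$. For a rcll path
$x_t$ in $G$ we write $x_{s,t}=x_s^{-1}x_t$, and $x_I=x_{s,t}$ when $I=(s,t]$. The
symbols $x_{s,t-}$ and $x_{t-,t}$ are defined in the same way with left limits. An
inhomogeneous \levy process is a rcll process $x_t$ in $G$ such that, for $s<t$,
the increment $x_{s,t}$ is independent of $\cF^x_s=\sigma(x_u;\,u\le s)$.

Fix a basis $\xi_1,\dots,\xi_d$ of $\fg$, viewed as left invariant vector fields,
and the Euclidean norm that makes it orthonormal. Fix coordinate functions
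$\phi_j\in C_c^\infty(G)$, so that $\phi=\sum_j\phi_j\xi_j$ satisfies
$\phi(e^\xi)=\xi$ for small $\xi\in\fg$. The mean of a probability measure $\mu$,
or of a random variable with law $\mu$, is $e^{\mu(\phi)}$.

A measure function is a $\sigma$-finite measure $\eta$ on $(0,\infty)\times G$. We
write $\eta(B,\cdot)=\eta(B\times\cdot)$ and $\eta(t,\cdot)=\eta((0,t],\cdot)$.
Let $J$ be the countable set of $u$ with $\eta(\{u\},G)>0$, and let $\eta^c$ be
the restriction of $\eta$ to $J^c\times G$. We call $\eta$ an extended \levy
measure function if, for all $t>0$ and all neighborhoods $V$ of $e$,
\begin{itemize}
\item[(a)] $\eta(t,\{e\})=0$, \ $\eta(t,V^c)<\infty$ \ and \ $\eta(\{t\},G)\le1$;
\item[(b)] $\eta^c(t,|\phi|^2)<\infty$ \ and \
$\sum_{u\le t}\nu_u(|\phi-\phi(h_u)|^2)<\infty$.
\end{itemize}
Here $\nu_u=\eta(\{u\},\cdot)+[1-\eta(\{u\},G)]\delta_e$, and $h_u$ is the mean of
$\nu_u$.

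An extended \levy triple $(b,A,\eta)$ consists of such an $\eta$, a rcll path
$b_t$ in $G$ with $b_0=e$ and $b_{u-,u}=h_u$ for all $u>0$, and a covariance
matrix function $A(t)$. The latter is a continuous symmetric $d\times d$ matrix
function with $A(0)=0$ and nonnegative definite increments. The triple is a \levy
triple if $J$ is empty, in which case $b_t$ is continuous.

A rcll process $x_t$ is represented by $(b,A,\eta)$ if, with $z_t=x_tb_t^{-1}$,
\begin{align}
M_tf={}&f(z_t)-\frac12\int_0^t\sum_{j,k}[\Ad(b_s)\xi_j][\Ad(b_s)\xi_k]f(z_s)\,
dA_{jk}(s)\nonumber\\
&-\int_0^t\!\!\int_G\Big\{f(z_sb_syb_s^{-1})-f(z_s)-\sum_j\phi_j(y)
[\Ad(b_s)\xi_j]f(z_s)\Big\}\eta^c(ds,dy)\nonumber\\
&-\sum_{u\le t}\int_G[f(z_{u-}b_{u-}yh_u^{-1}b_{u-}^{-1})-f(z_{u-})]\,\nu_u(dy)
\label{M}
\end{align}
is an $\cF^x_t$-martingale for every $f\in C_c^\infty(G)$. The jump intensity
measure of $x_t$ is given by
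$\eta(t,B)=E\,\#\{u\le t:\ x_{u-,u}\in B\setminus\{e\}\}$.

\begin{theo}[Liao]\label{main}
An inhomogeneous \levy process $x_t$ in $G$ with $x_0=e$ is represented by exactly
one extended \levy triple $(b,A,\eta)$. The measure $\eta$ is its jump intensity
measure, and so $x_t$ is stochastically continuous exactly when the triple is a
\levy triple.

Conversely, every extended \levy triple represents an inhomogeneous \levy process
starting at $e$, and this process is unique in distribution.
\end{theo}

\section{Test functions and discrete approximation}\label{sec:prelim}

The letter $C$ denotes constants that do not depend on the partition or the
interval considered. They may depend on a time horizon $T$. A \emph{control} is a
measure $\kappa$ on $(0,\infty)$ that is finite on bounded sets. Controls will be
enlarged freely.

Let $\rho(y)$ be the distance from $e$ to $y$ in a left invariant Riemannian
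metric, with $\rho=\infty$ off the identity component. Then $\rho$ is subadditive,
the sets $\{\rho\le C\}$ are compact, and $\rho(gyg^{-1})\le\|\Ad(g)\|\rho(y)$.

Let $D$ be the set of dyadic times and $\cP_n$ the set of cells
$(i2^{-n},(i+1)2^{-n}]$. Sums over $I$ run over $\cP_n$. The cell containing $r>0$
is $I_n(r)=(r_n,r_n']$. Since $r_n<r\le r_n'$, every rcll path satisfies
$x_{r_n}\to x_{r-}$ and $x_{I_n(r)}\to x_{r-,r}$.

We use the following standard property of rcll functions in a metric space.
\begin{itemize}
\item[(R)] For each $\eps>0$ there are $0=a_0<a_1<\cdots\uparrow\infty$ such that
the oscillation on each $[a_k,a_{k+1})$ is less than $\eps$.
\end{itemize}
Thus the increments over intervals $I\subset(0,T]$ that avoid a suitable finite
set are uniformly small. We apply (R) to paths in $G$. We also apply it to a rcll
process, viewed as a path in the space of random variables with the metric
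$E[\rho(Y^{-1}Y')\wedge1]$ of convergence in probability.

Choose an open ball $O$ about $0$ in $\fg$ such that $\phi(e^\xi)=\xi$ on a
neighborhood of its closure, and put $U=e^O$. Let $\cT$ be the space of smooth
functions on $G$ with a finite limit at infinity (all smooth functions, if $G$ is
compact), with the norm
\[
\|F\|=\sup_G|F|+\sum_j\sup_U|\xi_jF|+\sum_{j,k}\sup_U|\xi_j\xi_kF|.
\]
It is separable, and $\cT_0=\bR+C_c^\infty(G)$ is dense in it. Write $F(g\cdot g')$
for the function $y\mapsto F(gyg')$.
\begin{itemize}
\item[(P)] For $F\in\cT$, the map $(g,g')\mapsto F(g\cdot g')$ is continuous from
$G\times G$ to $\cT$. For $F\in\cT_0$, it is bounded when one of $g,g'$ ranges over
a compact set and the other over $G$.
\end{itemize}
The second assertion follows from the first, because $F(g\cdot g')$ is constant on
$U$ when the other variable is outside a large compact set.

Fix $q$ with $1-q\in C_c^\infty(G)$ and $0\le q\le1$, such that $q=|\phi|^2$ near
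$e$ and $q>0$ off $e$. Put $F^\sharp(y)=F(y)-F(e)-\sum_j\phi_j(y)\xi_jF(e)$. By
Taylor's formula,
\begin{equation}\label{taylor}
|F^\sharp|\le C\|F\|\,q\quad\text{on }G.
\end{equation}
For a random variable $Y$ with law $\mu$, let $[Y]=[\mu]$ be the norm of
$\mu-\delta_e$ as a functional on $\cT$. Then $[Y]\le2$, and (\ref{taylor}) gives
\begin{equation}\label{two}
[Y]\le C\big(Eq(Y)+|E\phi(Y)|\big).
\end{equation}

\begin{lemm}\label{coord}
Let $\psi=(\psi_1,\dots,\psi_d)\in\cT^d$ vanish at $e$, and suppose the matrix
$(\xi_k\psi_j(e))$ is within $1/2$ of the identity in operator norm. If
$E\psi(Y)=0$, then $[Y]\le C(1+\|\psi\|)Eq(Y)$.
\end{lemm}

\begin{pf}
Taking expectations in (\ref{taylor}) with $F=\psi_j$ gives
$|E\phi(Y)|\le C\|\psi\|Eq(Y)$. Now use (\ref{two}).
\end{pf}

Given a probability measure $\nu_u$ with mean $h_u$, let $\tilde\nu_u$ be its
image under $y\mapsto yh_u^{-1}$.

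\begin{lemm}\label{atoms}
Let $\{\nu_u\}$ be a countable family of probability measures such that each
neighborhood of $e$ contains all but finitely many of the means $h_u$. Then
$\sum_u[\tilde\nu_u]<\infty$ if and only if
\begin{equation}\label{sums}
\sum_u\nu_u(|\phi-\phi(h_u)|^2)<\infty\quad\text{and}\quad
\sum_u\nu_u(V^c)<\infty\ \text{ for all neighborhoods $V$ of $e$.}
\end{equation}
\end{lemm}

\begin{pf}
For $h$ near $e$ (depending on $V$) and all $y$,
\[
1_{V^c}(y)+|\phi(y)-\phi(h)|^2\le C_V\,q(yh^{-1}),\qquad
q(yh^{-1})\le C|\phi(y)-\phi(h)|^2+1_{U^c}(y).
\]
So (\ref{sums}) is equivalent to $\sum_u\tilde\nu_u(q)<\infty$, which follows from
$\sum_u[\tilde\nu_u]<\infty$. Conversely, under (\ref{sums}) all but finitely many
$u$ have $\nu_u(\phi)\in O$, and hence $\phi(h_u)=\nu_u(\phi)$. With finitely many
exceptions, Lemma~\ref{coord} applies to $\psi=\phi(\cdot\,h_u)-\phi(h_u)$ and
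gives $[\tilde\nu_u]\le C\tilde\nu_u(q)$.
\end{pf}

Let $(b,A,\eta)$ be an extended \levy triple, and regard $A$ as a matrix valued
measure. For bounded Borel $B\subset(0,\infty)$ and $F\in\cT$, define
\begin{equation}\label{Lambda}
\Lambda(B)F=\frac12\sum_{j,k}A_{jk}(B)\xi_j\xi_kF(e)+\eta^c(B,F^\sharp)
+\sum_{u\in B}(\tilde\nu_u-\delta_e)F.
\end{equation}
Put $\gamma(B)=\mathrm{trace}\,A(B)+\eta^c(B,q)$, which is a control without atoms.
The $h_u$ are the jumps of a rcll path, so Lemma~\ref{atoms} shows that
$\kappa=C\gamma+\sum_u[\tilde\nu_u]\delta_u$ is a control.

For a bounded measurable map $r\mapsto F_r\in\cT$, define
$\int_B\Lambda(dr)F_r$ by integrating each of the three terms of (\ref{Lambda}).
By (\ref{taylor}),
\begin{equation}\label{dom}
\Big|\int_B\Lambda(dr)F_r\Big|\le\int_B\|F_r\|\,\kappa(dr).
\end{equation}
Since $A$ and $\eta^c$ have no atoms in time, (\ref{M}) now reads
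\begin{equation}\label{M2}
M_tf=f(x_tb_t^{-1})-\int_{(0,t]}\Lambda(dr)\,f(x_{r-}\cdot b_{r-}^{-1}).
\end{equation}
By (P) and (\ref{dom}), this is right continuous and bounded on bounded time
intervals.

The next lemma will be used to construct both the triple and the process. Let $n$
run through an infinite set of integers. For each $n$, let $y_I^n$, $I\in\cP_n$,
be independent with laws $\lambda_I^n$. Let $b^n$ be a nonrandom path on the grid
of $\cP_n$, and define $x^n$ on that grid by $x_0^n=e$ and $x_I^n=y_I^nb_I^n$.

\begin{lemm}\label{limit}
Let $(b,A,\eta)$ be an extended \levy triple and $x_t$ a rcll process. Assume:
\begin{itemize}
\item[\rm(i)] $[\lambda^n_I]\le\kappa(I)$ for a control $\kappa$, and
$\sum_{I\subset(0,t]}(\lambda^n_I-\delta_e)F\to\Lambda((0,t])F$ for all $t\in D$
and $F\in\cT$;
\item[\rm(ii)] on bounded time intervals the $b^n$ stay in one compact set, and
\[
(x^n_t,b^n_t)\to(x_t,b_t)\quad(t\in D),\qquad
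(x^n_{r_n},b^n_{r_n})\to(x_{r-},b_{r-})\quad(r>0)
\]
in probability.
\end{itemize}
Then $x_t$ is represented by $(b,A,\eta)$.
\end{lemm}

\begin{pf}
Let $f\in C_c^\infty(G)$. Put $F_r=f(x_{r-}\cdot b_{r-}^{-1})$, with $F_0=f$, and
$F_r^n=f(x^n_{r_n}\cdot(b^n_{r_n})^{-1})$. The latter has a constant value $F^n_I$
on each cell $I$. The increment of $f(x^n(b^n)^{-1})$ over $I$ is
$F_I^n(y_I^n)-F_I^n(e)$, so
\[
M^n_t=f(x^n_t(b^n_t)^{-1})-\sum_{I\subset(0,t]}(\lambda_I^n-\delta_e)F^n_I
\]
is a martingale on the grid.

Fix $t\in D$ and $k$. Replace the integrands here and in (\ref{M2}) by the step
function $r\mapsto F_{r_k}$. For $n\ge k$, the total error is at most
\[
\int_{(0,t]}\big(\|F^n_r-F_{r_k}\|+\|F_r-F_{r_k}\|\big)\kappa(dr).
\]
By (ii), (P) and the left continuity of $F_r$, its expectation tends to $0$ as
$n\to\infty$ and then $k\to\infty$. After the replacement, the sum converges
boundedly to the integral by (i). Hence $M^n_t\to M_tf$ in $L^1$.

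It follows that $E[(M_tf-M_sf)\Phi(x_{s_1},\dots,x_{s_j})]=0$ for bounded
continuous $\Phi$ and dyadic $s_1,\dots,s_j\le s<t$. Right continuity then gives
the martingale property at all times.
\end{pf}

\section{Centering}\label{sec:center}

In this section and the next, $x_t$ is an inhomogeneous \levy process with
$x_0=e$. The constants in this section do not depend on a time horizon.

\begin{prop}\label{center}
There are a control $\kappa$ and a nonrandom rcll path $c_t$ in $U$, with
$c_{s,t}\in U$ for all $s<t$, such that
\[
[\,c_s\,x_{s,t}\,c_t^{-1}\,]\le\kappa((s,t])\qquad\text{for all }s<t.
\]
\end{prop}

\begin{pf}
For a random variable $Y$, let $Q_Y(g)=Eq(gY)$. By (P), $\|Q_Y-q\|\to0$ as
$Y\to e$ in probability. So if $Y$ is close to $e$ in probability, then $Q_Y$
attains its minimum, and any minimizer $c$ has $q(c)\le2\sup|Q_Y-q|$. Thus $c$ is
close to $e$, and so is $cY$.

Let $\delta>0$ be small. Take $a_k$ as in (R) for the metric of convergence in
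probability. For $t\in[a_k,a_{k+1})$ put $Y_t=x_{t,a_{k+1}-}$ and $Q_t=Q_{Y_t}$.
Let $c_t$ be a minimizer of $Q_t$ and $v_t$ the minimum value, and put
\[
F_t(y)=Q_t(yc_t)=Eq(y\,c_tY_t).
\]
If $\eps$ in (R) is small enough, the preceding paragraph gives
$\|F_t-q\|\le\delta$, $c_t\in U$ and $c_{s,t}\in U$ for all $s<t$. Both $F_t$ and
$q$ have a critical point at $e$. So (\ref{taylor}), applied to $F_t-q$, gives for
small $\delta$
\begin{equation}\label{growth}
F_t(y)\ge v_t+\tfrac12q(y)\qquad\text{for all }y\in G.
\end{equation}

Let $a_k\le s<t<a_{k+1}$ and $Z=c_sx_{s,t}c_t^{-1}$. Then $c_sY_s=Z\,c_tY_t$, and
$Z$ is independent of $Y_t$. Hence
\begin{equation}\label{conv}
F_s(g)=EF_t(gZ)\qquad\text{for all }g\in G.
\end{equation}
Setting $g=e$ and using (\ref{growth}), we get
\[
Eq(Z)\le2(v_s-v_t).
\]
Next differentiate (\ref{conv}) at $g=e$, where $F_s$ has its minimum. This gives
$E\psi(Z)=0$, where
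\[
\psi_j(y)=\frac12\frac{d}{d\tau}F_t(e^{\tau\xi_j}y)\Big|_{\tau=0}
=\frac12E(\xi_j^rq)(y\,c_tY_t),
\]
and $\xi_j^r$ is the right invariant vector field given by $\xi_j$. We have
$\psi(e)=0$, and $\|\psi\|\le C$ by (P). Also
$\xi_k\psi_j(e)=\frac12\xi_j\xi_kF_t(e)$, which differs from
$\frac12\xi_j\xi_kq(e)=\delta_{jk}$ by at most $\delta$. By Lemma~\ref{coord},
\begin{equation}\label{key}
[Z]\le C(v_s-v_t).
\end{equation}

The map $t\mapsto Q_t$ is rcll in the supremum norm, and
$|v_s-v_t|\le\sup|Q_s-Q_t|$. Moreover, (\ref{growth}) with $y=c_sc_t^{-1}$ gives
$q(c_sc_t^{-1})\le4\sup|Q_s-Q_t|$. So $v_t$ and $c_t$ are rcll.

Let $\kappa=-C\,dv$ on each interval $(a_k,a_{k+1})$, and give $\kappa$ mass $2$ at
each $a_k$, $k\ge1$. If $(s,t]$ contains no $a_k$, the claim is (\ref{key}).
Otherwise it holds because $[\,\cdot\,]\le2$.
\end{pf}

Let $m_I$ be the mean of $x_I$, and let $\lambda_I$ be the law of $x_Im_I^{-1}$.

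\begin{coro}\label{means}
There is a control $\kappa$ such that, for all $I=(s,t]$,
\[
\rho(c_sm_Ic_t^{-1})\le\kappa(I)\qquad\text{and}\qquad[\lambda_I]\le\kappa(I).
\]
\end{coro}

\begin{pf}
All $c_t$ and $m_I$ lie in one compact set. Apply Proposition~\ref{center} to the
test functions $\phi_j(c_s^{-1}\cdot c_t)$ to get
$|E\phi(x_I)-\phi(c_I)|\le C\kappa(I)$. Since $c_I=e^{\phi(c_I)}$ and the
exponential map is locally Lipschitz, $\rho(c_I^{-1}m_I)\le C\kappa(I)$.
Conjugation by $c_t$ gives the first bound, up to a constant.

For $F=q$ or $F=\phi_j$, the test function $F(c_s^{-1}\cdot c_tm_I^{-1})$ gives
$|\lambda_I(F)-F(c_Im_I^{-1})|\le C\kappa(I)$. By the first part,
$|F(c_Im_I^{-1})-F(e)|\le C\kappa(I)$. Now use (\ref{two}) and enlarge $\kappa$.
\end{pf}

\section{Existence of the triple}\label{sec:exist}

Let $\eta$ be the jump intensity measure of $x_t$. Then $J$ is the set of fixed
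jump times, which is countable by (R), and $\nu_u$ is the law of $x_{u-,u}$. For
every $r>0$,
\[
m_{I_n(r)}\to h_r\qquad\text{and}\qquad
\lambda_{I_n(r)}\to\tilde\nu_r\ \text{ weakly.}
\]
Take $\kappa$ as in Corollary~\ref{means}, enlarged to dominate Lebesgue measure.

\begin{prop}\label{existtriple}
The process $x_t$ is represented by an extended \levy triple $(b,A,\eta)$ in which
$\eta$ is its jump intensity measure.
\end{prop}

\begin{pf}
\emph{The drift.} At grid points of $\cP_n$, let $b^n_t$ be the ordered product of
the $m_I$ with $I\subset(0,t]$, and put $w^n_t=b^n_tc_t^{-1}$. For a cell
$I=(s,t]$ we have $w_I^n=c_sm_Ic_t^{-1}$. Hence
$\rho(w^n_{s,t})\le\kappa((s,t])$ for all grid points $s<t$. Along a subsequence,
$w^n$ converges at every point of $D$. The limit extends to a rcll path $w$ with
the same bound.

For dyadic $s<r<t$ and large $n$,
\[
\rho(w^n_{s,r_n})\le\kappa((s,r)),\qquad\rho(w^n_{r_n',t})\le\kappa((r,t]).
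\]
The right sides tend to $0$ as $s\uparrow r$ and $t\downarrow r$. So
$w^n_{r_n}\to w_{r-}$ and $w^n_{r_n'}\to w_r$. Put $b_t=w_tc_t$. Then $b_0=e$ and
$b_{r-,r}=\lim m_{I_n(r)}=h_r$, and (ii) of Lemma~\ref{limit} holds with $x^n=x$
and $y^n_I=x_Im_I^{-1}$.

\emph{The limit functional.} Put
\[
\Lambda^n(B)F=\int_B\frac{(\lambda_{I_n(r)}-\delta_e)F}{\kappa(I_n(r))}\,\kappa(dr).
\]
The density is bounded by $\|F\|$. Bounded sequences in $L^\infty(\kappa)$ have
weak-$*$ convergent subsequences, and $\cT$ is separable. So along a further
subsequence, $\Lambda^n(B)F\to\Lambda^\infty(B)F$ for all bounded Borel $B$ and all
$F\in\cT$. The limit is linear in $F$, is a signed measure in $B$, and satisfies
$\|\Lambda^\infty(B)\|\le\kappa(B)$.

It remains to show that $\eta$ satisfies (a) and (b), and that $\Lambda^\infty$ has
the form (\ref{Lambda}). Then Lemma~\ref{limit} completes the proof. We do this in
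four steps.

1. The functionals $\Lambda^n(\{u\})$ and $\lambda_{I_n(u)}-\delta_e$ differ in
norm by at most $\kappa(I_n(u)\setminus\{u\})$, which tends to $0$. Hence
\[
\Lambda^\infty(\{u\})=\tilde\nu_u-\delta_e.
\]
In particular $\sum_{u\le t}[\tilde\nu_u]<\infty$, and Lemma~\ref{atoms} gives the
parts of (a) and (b) that concern the fixed jumps. Put
$\Lambda^c(B)=\Lambda^\infty(B\setminus J)$. It has no atoms.

2. We claim that $\Lambda^c(B)\phi_j=0$. Let $r\notin J$ and $I=I_n(r)$. For large
$n$ we have $E\phi(x_I)\in O$, so that
\[
(\lambda_I-\delta_e)\phi_j(\cdot\,m_I)=E\phi_j(x_I)-\phi_j(m_I)=0.
\]
Thus the density of $\Lambda^n(\cdot)\phi_j$ at $r$ is bounded by
$\|\phi_j(\cdot\,m_I)-\phi_j\|$, which tends to $0$. The claim follows by dominated
convergence.

3. We claim that $\Lambda^c(B)F=\eta^c(B,F)$ if $F\in\cT$ vanishes near $e$. We may
assume $0\le F\le1$. Let $t\in D$. By (R), applied both pathwise and in
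probability, the cells $I\subset(0,t]$ that avoid a certain finite random set have
$F(x_Im_I^{-1})=0$. Therefore
\[
\Sigma_n=\sum_{I\subset(0,t]}F(x_Im_I^{-1})\ \longrightarrow\
\sum_{u\le t}F(x_{u-,u}h_u^{-1})\qquad\text{a.s.}
\]
The expectations $E\Sigma_n=\Lambda^n((0,t])F$ are bounded. As in
\cite[Proposition~7]{liao}, independence gives
$E\Sigma_n^2\le E\Sigma_n+(E\Sigma_n)^2$, so the $\Sigma_n$ are uniformly
integrable. Hence
$\Lambda^\infty((0,t])F=\eta^c(t,F)+\sum_{u\le t}\tilde\nu_u(F)$, and the claim
follows from Step 1.

4. If $F\ge0$ and $F(e)=0$, then $\Lambda^c(B)F\ge0$ by construction.
Approximating such an $F$ from below by functions that vanish near $e$, we get from
Step 3 that $\Lambda^c(B)F\ge\eta^c(B,F)$. With $F=q$, this completes the proof of
(a) and (b). Now put
\[
\Gamma(B)F=\Lambda^c(B)F-\eta^c(B,F^\sharp).
\]
This functional annihilates the constants, the $\phi_j$, and the functions that
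vanish near $e$. It is nonnegative on functions with $F(e)=0$ and $F\ge0$ near $e$.
If $F=o(q)$ at $e$, this applies to $\eps q\pm F$ for every $\eps>0$, and so
$\Gamma(B)F=0$. By Taylor's formula, for all $F\in\cT$,
\[
\Gamma(B)F=\frac12\sum_{j,k}A_{jk}(B)\,\xi_j\xi_kF(e),\qquad
\text{where }A_{jk}(B)=\Gamma(B)(\phi_j\phi_k).
\]
The matrix valued measure $A$ is symmetric, nonnegative definite and without atoms.
So $A(t)=A((0,t])$ is a covariance matrix function, and $\Lambda^\infty=\Lambda$.
\end{pf}

\section{Uniqueness of the triple}\label{sec:unique}

Let $x_t$ be an inhomogeneous \levy process represented by an extended \levy triple
$(b,A,\eta)$, with $\Lambda$ and $\kappa$ as in (\ref{Lambda}) and (\ref{dom}).
Define
\[
R_I=\law(x_Ib_I^{-1})-\delta_e-\Lambda(I).
\]

\begin{lemm}\label{local}
For $F\in\cT_0$ and $I=(s,t]$,
\begin{equation}\label{forward}
EF(x_Ib_I^{-1})-F(e)=E\int_I\Lambda(dr)\,F(x_{s,r-}\cdot b_{s,r-}^{-1}).
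\end{equation}
Moreover, $\|R_I\|\le C\kappa(I)$ for $I\subset(0,T]$, and for every compact
$\cK\subset\cT$,
\begin{equation}\label{error}
\sum_{I\subset(0,T]}\ \sup_{F\in\cK}|R_IF|\to0\qquad\text{as }n\to\infty.
\end{equation}
\end{lemm}

\begin{pf}
For (\ref{forward}) we may assume $F\in C_c^\infty(G)$. By (P), the function
\[
\Psi(g)=E\Big[F(gx_Ib_I^{-1})-F(g)-\int_I\Lambda(dr)\,
F(gx_{s,r-}\cdot b_{s,r-}^{-1})\Big]
\]
is continuous on $G$. For $a\in G$ and $f=F(a\cdot b_s)$, independence of the
increments gives $\Psi(ax_s)=E[M_tf-M_sf\mid\cF^x_s]=0$ a.s. This holds
simultaneously for all $a$ in a countable dense set. Hence $\Psi=0$, and
$\Psi(e)=0$ is (\ref{forward}).

Taking $F=q$ and $F=\phi_j$ in (\ref{forward}), we get
$[x_Ib_I^{-1}]\le C\kappa(I)$ from (P), (\ref{dom}) and (\ref{two}). So
$\|R_I\|\le C\kappa(I)$. For a single $F\in\cT_0$, (\ref{forward}) gives
\[
\sum_{I\subset(0,T]}|R_IF|\le\int_{(0,T]}
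E\big\|F(x_{r_n,r-}\cdot b_{r_n,r-}^{-1})-F\big\|\,\kappa(dr).
\]
This tends to $0$ by dominated convergence, because $x_{r_n,r-}\to e$ and
$b_{r_n,r-}\to e$ for every $r$. To obtain (\ref{error}), cover $\cK$ by finitely
many small balls centered in $\cT_0$, and use the bound on $\|R_I\|$.
\end{pf}

\begin{prop}\label{uniquetriple}
An inhomogeneous \levy process is represented by at most one extended \levy triple.
\end{prop}

\begin{pf}
Take $I=I_n(u)$ in (\ref{forward}) and let $n\to\infty$. This shows that
$x_{u-,u}h_u^{-1}$ has law $\tilde\nu_u$, so $x_{u-,u}$ has law $\nu_u$. Thus
$\nu_u$ and $h_u$ are determined by the process.

Next take $F=\phi_j(\cdot\,b_I)$ in (\ref{forward}):
\[
E\phi_j(x_I)-\phi_j(b_I)=E\int_I\Lambda(dr)\,\phi_j(x_{s,r-}\cdot b_{r-,t}).
\]
For $I=I_n(r)$, the integrand at $r$ tends boundedly to $\phi_j(\cdot\,h_r)$. The
first two terms of (\ref{Lambda}) vanish on $\phi_j$, so
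\[
\int_I\Lambda(dr)\,\phi_j(\cdot\,h_r)=\sum_{u\in I}[\nu_u(\phi_j)-\phi_j(h_u)].
\]
By dominated convergence,
\[
\sum_{I\subset(0,T]}\Big|E\phi(x_I)-\phi(b_I)
-\sum_{u\in I}[\nu_u(\phi)-\phi(h_u)]\Big|\to0.
\]
Here every term except $\phi(b_I)$ is determined by the process. So if $b'$ is the
drift of a second representing triple, then
$\sum_{I\subset(0,T]}|\phi(b_I)-\phi(b'_I)|\to0$.

By (R), the cells that avoid a certain finite set have $b_I,b'_I\in U$, and for
them $\rho(b_I'^{-1}b_I)\le C|\phi(b_I)-\phi(b_I')|$. For the cell containing a
point $u$ of that finite set, both $b_I$ and $b'_I$ tend to $h_u$. Hence
$\sum_{I\subset(0,T]}\rho(b_I'^{-1}b_I)\to0$. The increment of $w_t=b_tb_t'^{-1}$
over $I=(s,t]$ is $b'_t(b_I'^{-1}b_I)b_t'^{-1}$. It follows that $\rho(w_t)=0$ for
$t\in D$, and so $b=b'$.

Now (\ref{error}) shows that the process determines
\[
\Lambda((0,t])F=\lim_n\sum_{I\subset(0,t]}[EF(x_Ib_I^{-1})-F(e)],\qquad t\in D.
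\]
After the known atoms are subtracted, the functions $F$ that vanish near $e$
determine $\eta^c$, and then the functions $\phi_j\phi_k$ determine $A$.
\end{pf}

Propositions \ref{existtriple} and \ref{uniquetriple} prove the first half of
Theorem~\ref{main}. The assertion on stochastic continuity holds because $J$ is the
set of fixed jump times.

\section{Uniqueness and existence of the process}\label{sec:process}

Fix an extended \levy triple $(b,A,\eta)$, with $\Lambda$, $\gamma$ and $\kappa$ as
in \S\ref{sec:prelim}.

\begin{prop}\label{uniquelaw}
Two inhomogeneous \levy processes that start at $e$ and are represented by
$(b,A,\eta)$ have the same distribution.
\end{prop}

\begin{pf}
Take the two processes $x$ and $x'$ to be independent, and let $R_I$ and $R_I'$ be
their error terms. By independence of the increments and right continuity, it is
enough to show that $Ef(x_{s,t})=Ef(x'_{s,t})$ for dyadic $s<t$ and
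$f\in C_c^\infty(G)$ with $|f|\le1$.

Let $L$ and $L'$ be compact sets, and let $s=t_0<\dots<t_N=t$ be the grid points of
$\cP_n$ in $[s,t]$. Put
\[
W_i=f(x_{s,t_i}\,x'_{t_i,t}),\qquad
\Omega_i=\{x_{s,t_j}\in L\text{ for all }j<i\}.
\]
For $I=(t_{i-1},t_i]$, let $F_i=f(x_{s,t_{i-1}}\cdot b_Ix'_{t_i,t})$. Then
$W_i=F_i(x_Ib_I^{-1})$ and $W_{i-1}=F_i(x_I'b_I^{-1})$. Since $(F_i,1_{\Omega_i})$
is independent of $(x_I,x_I')$,
\begin{equation}\label{swap}
E[1_{\Omega_i}(W_i-W_{i-1})]=E[1_{\Omega_i}(R_I-R_I')F_i].
\end{equation}
By (P), $\|F_i\|\le C_L$ on $\Omega_i$. If also $x'_{t_i,t}\in L'$, then $F_i$ lies
in a compact subset of $\cT$ that does not depend on $n$ or $i$.

The sum $\sum_i1_{\Omega_i}(W_i-W_{i-1})$ is bounded by $2$, and on $\Omega_N$ it
equals $f(x_{s,t})-f(x'_{s,t})$. Summing (\ref{swap}), letting $n\to\infty$ and
using Lemma~\ref{local}, we get
\begin{align*}
|Ef(x_{s,t})-Ef(x'_{s,t})|\le{}&4P(x_{s,r}\notin L\text{ for some }r\in[s,t])\\
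&+C\,C_L\,\kappa((s,t])\,P(x'_{r,t}\notin L'\text{ for some }r\in[s,t]).
\end{align*}
A rcll path is relatively compact on $[s,t]$. Let $L'\uparrow G$, and then
$L\uparrow G$.
\end{pf}

\begin{prop}\label{existprocess}
There is an inhomogeneous \levy process that starts at $e$ and is represented by
$(b,A,\eta)$.
\end{prop}

\begin{pf}
\emph{Random walks.} Enumerate $J$ as $u_1,u_2,\dots$. For $k\ge2$, choose an
increasing sequence $n=n_k$ such that every cell $I\subset(0,k]$ of $\cP_n$ has
$\gamma(I)\le k^{-3}$ and contains at most one of $u_1,\dots,u_k$. For cells beyond
$k$, put $\lambda^n_I=\delta_e$. If $I\subset(0,k]$ contains $u_j$ with $j\le k$,
put $\lambda^n_I=\tilde\nu_{u_j}$. For the remaining cells, put
\[
\lambda_I^n=\tfrac12\law(e^\zeta)+\eta^c(I,\,\cdot\cap\{q>1/k\})+p\,\delta_e.
\]
Here $\zeta$ is Gaussian in $\fg$ with covariance $2A(I)$ and expectation
$-2\beta$, where $\beta=\eta^c(I,\phi1_{\{q>1/k\}})$. The middle term has mass at
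most $k\gamma(I)\le1/2$, so there is $p\ge0$ that makes the total mass $1$.

We have $|\beta|\le Ck\gamma(I)$, and hence $|\beta|^2+E|\zeta|^3\le C\gamma(I)/k$.
The second order Taylor expansion of $F(e^\zeta)$ gives, for these cells,
\[
(\lambda_I^n-\delta_e)F=\frac12\sum_{j,l}A_{jl}(I)\xi_j\xi_lF(e)
+\eta^c(I,F^\sharp1_{\{q>1/k\}})+O(\gamma(I)/k),
\]
with a constant depending only on $F$. By (\ref{two}),
$[\lambda^n_I]\le C\gamma(I)$.

Now sum over all cells in $(0,t]$ and compare with (\ref{Lambda}). We have omitted
the continuous part on at most $k$ cells, the $\eta^c$-integral over
$\{q\le1/k\}$, and the atoms $u_j$ with $j>k$. Each of these contributions tends to
$0$. So (i) of Lemma~\ref{limit} holds.

Define $x^n$ as in that lemma, with $b^n=b$, and put $z^n_t=x^n_tb_t^{-1}$. Extend
$z^n$ to all times as a step function. Its steps $z^n_I=b_sy^n_Ib_s^{-1}$,
$I=(s,t]$, are independent.

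\emph{Oscillations.} Fix an integer $T$. By (P),
$|Eq(gz^n_I)-q(g)|\le C\kappa(I)$ for all $g\in G$ and all cells $I\subset(0,T]$.
Summing conditional increments, we get
\begin{equation}\label{stop}
Eq(z^n_{\sigma,\tau})\le C\,E\kappa((\sigma,\tau])
\end{equation}
for stopping times $\sigma\le\tau\le T$ with values in the grid.

The compact sets $V_\eps=\{q\le\eps\}$, $0<\eps<1$, form a neighborhood base at
$e$. Put $\tau_0=0$, and let $\tau_{j+1}$ be the first grid time $t>\tau_j$ with
$z^n_{\tau_j,t}\notin V_\eps$. Let $N^n_\eps$ be the number of $j\ge1$ with
$\tau_j\le T$. Summing (\ref{stop}) over the intervals
$(\tau_j\wedge T,\tau_{j+1}\wedge T]$ gives
\begin{equation}\label{osc}
EN^n_\eps\le C\kappa((0,T])/\eps.
\end{equation}

\emph{The limit.} Let $F\in\cT_0$, $0\le F\le1$, vanish on a large compact set and
equal $1$ outside a larger one. Then
$\lim_n\sum_{I\subset(0,T]}\lambda_I^n(F)=\Lambda((0,T])F$ is small. Combining this
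with (\ref{osc}), we find a compact set $L\ni e$ and an integer $N$ with the
following property. For large $n$, with probability close to $1$, all steps of
$z^n$ up to time $T$ lie in $L$, and $N^n_{1/2}\le N$. On this event $z^n$ stays in
the compact set $(V_{1/2}L)^NV_{1/2}$ up to time $T$.

Hence the laws of $(z^n_t)_{t\in D}$ are tight on the Polish space $G^D$. A tight
sequence on a Polish space has a weakly convergent subsequence, which can be
realized by almost surely convergent random variables (the theorems of Prohorov and
Skorohod; see \cite{kallenberg}). So we may assume that $z^n_t\to z_t$ a.s.\ for
all $t\in D$. The limit has independent increments, and
$Eq(z_{s,t})\le C\kappa((s,t])$ for dyadic $s<t\le T$.

If $z_{s,t}\notin V_\eps^{-1}V_\eps$, then for large $n$ the interval $(s,t]$
contains one of the times $\tau_j$ of $z^n$. By (\ref{osc}) and Fatou's lemma,
$\liminf_nN^n_\eps<\infty$ a.s. So the number of disjoint intervals of this kind in
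$(0,T]$ is a.s.\ bounded. This holds for $\eps=1/2,1/3,\dots$ and all $T$, and $G$
is complete. Therefore $z$ has one-sided limits along $D$ at every time.

Its right limits form a rcll process with independent increments. This process
agrees a.s.\ with $z$ on $D$, because $\kappa((s,t])\to0$ as $t\downarrow s$, and
we denote it again by $z$. For dyadic $s<r$ and large $n$, (\ref{stop}) gives
$Eq(z^n_{s,r_n})\le C\kappa((s,r))$. Letting $s\uparrow r$, we see that
$z^n_{r_n}\to z_{r-}$ in probability.

Thus $x_t=z_tb_t$ is an inhomogeneous \levy process with $x_0=e$ for which (ii) of
Lemma~\ref{limit} holds. By that lemma it is represented by $(b,A,\eta)$.
\end{pf}

This completes the proof of Theorem~\ref{main}.

\section{Homogeneous spaces}\label{sec:hom}

Liao also proved the theorem on $X=G/K$ with $K$ compact. We recall the setting of
\cite[\S7]{liao}. Let $o=eK$, and let $S:X\to G$ be a Borel section. Let $\fp$ be an
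$\Ad(K)$-invariant complement of the Lie algebra of $K$, and let
$\xi_1,\dots,\xi_d$ now be a basis of $\fp$. The coordinate map $\phi:X\to\fp$ is
smooth with compact support. It satisfies $\phi(e^\xi o)=\xi$ for small $\xi$, and
$\phi(ky)=\Ad(k)\phi(y)$ for $k\in K$.

The $K$-fixed points of $X$ form a Lie group $H$, the normalizer of $K$ modulo $K$,
which acts on $X$ from the right. Its Lie algebra is the space $\fp^K$ of
$\Ad(K)$-fixed vectors in $\fp$, and its exponential map is $\xi\mapsto e^\xi o$.

An inhomogeneous \levy process in $X$ is a rcll Markov process with a $G$-invariant
transition function. Put $x_{s,t}=S(x_s)^{-1}x_t$. The process $(x_{s,t})_{t\ge s}$
is independent of $\cF^x_s$, and its law is $K$-invariant and does not depend on
$S$. The jump intensity measure is defined as before and then averaged over $K$.

In an extended \levy triple on $X$, one also requires that $b_t\in H$, that $\eta$
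be $K$-invariant and that $A$ be $\Ad(K)$-invariant. Then $\Lambda$, defined by
(\ref{Lambda}) with the derivatives of $g\mapsto F(go)$ at $e$, is $K$-invariant.
Representation means that (\ref{M2}) is a martingale for all $f\in C_c^\infty(X)$,
with $S(x_{r-})$ as the left factor.

\begin{theo}[Liao]
Theorem~\ref{main} holds for inhomogeneous \levy processes in $X$ that start at $o$.
\end{theo}

\begin{pf}
We first translate the notation of \S\S\ref{sec:prelim}--\ref{sec:process}. Replace
$e$, $e^\xi$ and $\fg$ by $o$, $e^\xi o$ and $\fp$. A change of basis in $\fp$ does
not affect the statement, so we may take the Euclidean norm, $O$ and $q$ to be
$K$-invariant. Test functions are functions on $X$, normed by $\sup|F|$ plus the
$C^2$ norm of $F(e^\xi o)$ on $O$. For $g\in G$ and $w\in X$, let $F(g\cdot w)$ be
the function
\[
y\mapsto\int_KF(gS(y)kw)\,dk,
\]
where $dk$ is normalized Haar measure. For $w\in H$ this is the ordinary translate.
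Property (P) holds on $G\times X$, for the same reason as before. If $Y$ has a
$K$-invariant law, then $EF(gS(y)Y)=E[F(g\cdot Y)(y)]$. This identity takes the
place of multiplication by an independent increment.

All the laws and functionals that occur are $K$-invariant, so they do not
distinguish a function from its $K$-average. Inside them, a left factor $x\in X$
may therefore be read as $S(x)k$ averaged over $k$, which makes the test function
continuous in $x$. For the same reason, the pathwise statements about increments
are needed only for their $K$-orbits, and for these they hold. The mean of a
$K$-invariant law lies in $H$. Hence the paths $b$, $b^n$, $w$ and $w^n$ lie in the
group $H$, and we take $\rho$ on $H$.

With this translation the proofs are unchanged, except at the following points.

1. In Proposition~\ref{center}, minimize $Q_Y(y)=Eq(S(y)Y)$ over $H$ only. The
function $F_t$ is $K$-invariant, so its gradient at $o$ lies in $\fp^K$. That
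gradient vanishes because $o$ minimizes $F_t$ on $H$. So (\ref{growth}) holds on
all of $X$. With $Z=S(c_s)x_{s,t}c_t^{-1}$, equation (\ref{conv}) becomes
$F_s(go)=EF_t(gZ)$, and $\xi_j^r$ is the vector field generated by the action of
$e^{\tau\xi_j}$ on $X$.

2. In Proposition~\ref{existtriple}, $\Gamma(B)$ is $K$-invariant, so $A$ is
$\Ad(K)$-invariant.

3. In Lemma~\ref{local}, $\Psi$ remains a function on $G$, and it is evaluated at
$aS(x_s)$.

4. In Proposition~\ref{uniquelaw}, put
$W_i=\int_Kf(S(x_{s,t_i})k\,x'_{t_i,t})\,dk$. Equation (\ref{swap}) then follows
from the Markov property and the identity for $EF(gS(y)Y)$ above.

5. In Lemma~\ref{limit}, $x^n$ is the Markov chain with $G$-invariant transitions
whose increments have the laws of $y_I^nb_I^n$. In Proposition~\ref{existprocess},
the laws $\lambda^n_I$ are $K$-invariant because $\beta\in\fp^K$ and $A(I)$ is
invariant. Take $L$ to be $K$-invariant, and multiply or invert invariant sets
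through their preimages in $G$. For $f\in C_c(X)$ and $K$-invariant probability
measures $\mu$, the integral $\int f(S(x)y)\mu(dy)$ is jointly continuous in
$(x,\mu)$. So the Markov property with $G$-invariant transitions passes to the
limit $z$ and to its right limits.
\end{pf}

\end{document}
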